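\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Im}{\mathop\mathrm{Im}\nolimits}
\renewcommand{\Re}{\mathop\mathrm{Re}\nolimits}

\begin{document}

\title{A short proof of resonant cyclotron acceleration\\
  in the averaged flux tube model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent We consider a classical charged particle in a homogeneous
  magnetic field, driven by a singular flux tube that oscillates in
  resonance with the cyclotron motion. Asch, Kalvoda and
  \v{S}\v{t}ov\'\i\v{c}ek proved by differential topology that along
  almost every trajectory of the averaged system the phase converges
  and the action grows linearly. We give a short elementary proof of
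  their theorem under the same hypotheses. The averaged Hamiltonian is
  the real part of a holomorphic function, and the imaginary part of
  that function bounds the length of a trajectory in the unit disk.
  We also simplify the return to the original coordinates.
\end{abstract}

\section{Introduction}

Let a particle of unit mass and charge move in a plane perpendicular
to a homogeneous magnetic field of strength $b>0$, and let the plane
be pierced at the origin by an infinitely thin tube carrying a
periodic flux $\Phi(t)$. With $q^\perp=(-q_2,q_1)$, the Hamiltonian is
\begin{equation}
  \label{eq:H}
  H(q,p,t)=\frac12\left|\,p+\left(\frac b2
      -\frac{\Phi(t)}{2\pi|q|^2}\right)q^\perp\right|^2 .
\end{equation}
Asch, Kalvoda and \v{S}\v{t}ov\'\i\v{c}ek \cite{AKS} observed that
even a weak flux accelerates the particle if its frequency resonates
with $b$. By averaging they reduced the problem to one degree of
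freedom, with a Hamiltonian of the form
\[
  \mathcal{Z}(\chi,J)=\Re h(z),\qquad z=\varrho(J)\,e^{i\chi},
\]
where $h$ is holomorphic in the unit disk and $\varrho$ increases from
$0$ to $1$. Their main theorem says that, for almost all initial
conditions, the phase $\chi(t)$ has a limit and the action $J(t)$
grows at a positive asymptotic rate. Our aim is to give a simpler
proof of this theorem.

The idea is to use the other half of $h$. Along a trajectory one has
\[
  \frac{\dd}{\dd t}\,h(z)
  = i\,\frac{\varrho'(J)}{\varrho(J)}\,|z\,h'(z)|^2 ,
\]
so $\Im h$ increases while $\Re h$ is conserved. On a typical energy
level $|zh'(z)|$ is bounded away from zero. Since $h$ is bounded,
$\varrho'(J)/\varrho(J)$ must then be integrable in time. This one
fact makes $z(t)$ converge and places its limit on the unit circle.

The proof in \cite[Subsection~4.3]{AKS}, the only earlier one known to
us, first determines the shape of a typical energy level. The preimage
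theorem for manifolds with boundary shows that the level is a compact
one-dimensional manifold. The classification of such manifolds splits
it into arcs and circles, and the maximum principle excludes the
circles. The trajectory is then followed along an arc to its endpoint.
The integral estimate replaces all of these steps. From \cite{AKS} we
keep the form of the equations of motion, the choice of typical
energies, and the final observations that $J'$ is bounded and that its
limit cannot vanish. The choice of energies needs only the
one-variable case of Sard's lemma, whose short proof we include.

The two ideas behind the estimate are classical. The Hamiltonian flow
of one part of a holomorphic function is a gradient flow of the other
part, as is familiar from the method of steepest descent; see, for
example, \cite[Appendix~D.4]{DR}. Proving convergence by bounding the
length of a trajectory with a Lyapunov function goes back to
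{\L}ojasiewicz \cite{Loj}; see \cite{Barta} for a general account. We
need no theorem from these sources. As for related models, a flux
growing linearly in time is treated in \cite{AS}, and the quantum
version of (\ref{eq:H}) in \cite{KS}.

In Section~\ref{sec:results} we recall the averaged Hamiltonian and
state the theorem, together with its consequence for the original
action-angle coordinates. The theorem is proved in
Section~\ref{sec:theorem} and the consequence in
Section~\ref{sec:proposition}.

\section{Main results}
\label{sec:results}

\subsection{The averaged Hamiltonian}

This subsection fixes the objects introduced in
\cite[Subsections~2.2 and~4.2]{AKS}. It is needed only for
Proposition~\ref{thm:prop}.

Write $\omega_1=b$ and $\Phi(t)=2\pi\epsilon f(\omega_2t)$, where
$\epsilon>0$ and $f$ is a real $2\pi$-periodic function whose Fourier
coefficients $\sF[f]_k$ satisfy
\begin{equation}
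  \label{eq:A}
  A:=\sum_{k\in\mathbb{Z}}|k|\,|\sF[f]_k|<\infty .
\end{equation}
We are in the \emph{resonant case} if
$\lambda:=\omega_2/\omega_1=\mu/\nu$, with coprime
$\mu,\nu\in\mathbb{N}$, and the function
\[
  f_\nu(s)=\sum_{n\in\mathbb{Z}}\sF[f]_{n\nu}\,e^{in\nu s}
\]
is not constant. Fix the conserved angular momentum
$p_\theta>\epsilon\max|f|$ and put $\beta(x)=\sqrt{x/(x+p_\theta)}$.

Let $(\varphi_1,I_1)$ be the angle-action coordinates of the radial
motion, and let $\varphi_2=\omega_2t$. The Poincar\'e-von~Zeipel
method, stopped at the first order in $\epsilon$, produces new
coordinates $(\psi_1,\psi_2,J_1,J_2)$ and the Hamiltonian
\begin{equation}
  \label{eq:K}
  \mathcal{K}_{(1)}=\omega_1J_1+\omega_2J_2
  -\frac{\epsilon\omega_1}{2}\sum_{n\neq0}\sF[f]_{-n\nu}\,i^{n\mu}\,
  \beta(J_1)^{|n|\mu}\,e^{in(\mu\psi_1-\nu\psi_2)} .
\end{equation}
The old and new coordinates are related by
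\begin{equation}
  \label{eq:transf}
  \psi_1=\varphi_1+\epsilon\,\frac{\partial S_1}{\partial J_1}\,,\qquad
  I_1=J_1+\epsilon\,\frac{\partial S_1}{\partial\varphi_1}\,,\qquad
  \psi_2=\varphi_2=\omega_2t,
\end{equation}
where
\begin{equation}
  \label{eq:S}
  S_1(\varphi_1,\varphi_2,J_1)=\frac{\lambda}{2}\sum_{k\neq0}\
  \sum_{n\neq0,\,-k\lambda}
  \frac{i^{n+1}\,k\,\sF[f]_k}{n\,(n+k\lambda)}\,
  \beta(J_1)^{|n|}\,e^{i(n\varphi_1+k\varphi_2)} .
\end{equation}
By an \emph{averaged trajectory} we mean a curve
$(\varphi_1(t),I_1(t))$ related by (\ref{eq:transf}) to a trajectory
of $\mathcal{K}_{(1)}$.

\subsection{The dynamics for large times}

Let $B_1$ be the open unit disk. The following two statements are
Theorem~2.1 and Proposition~2.2 of \cite{AKS}.

\begin{theorem}
  \label{thm:main}
  Assume that $h\in C^1(\overline{B_1})$ is holomorphic and
  nonconstant in $B_1$, and that $\varrho$ is a smooth map of
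  $]0,+\infty[$ onto $]0,1[$ with $\varrho'>0$. On the phase space
  $\mathbb{R}\times\,]0,+\infty[$ consider the Hamiltonian
  \[
    \mathcal{Z}(\chi,J)=\Re\!\left[h\!\left(\varrho(J)e^{i\chi}\right)\right].
  \]
  For almost every $(\chi(0),J(0))$ the trajectory exists for all
  $t\geq0$ and, as $t\to+\infty$,
  \[
    \chi(t)\to\chi(\infty)\in\mathbb{R},\qquad J(t)\to+\infty,\qquad
    J'(t)\to\Im\!\left[e^{i\chi(\infty)}\,
      h'\!\left(e^{i\chi(\infty)}\right)\right]>0 .
  \]
\end{theorem}

\begin{proposition}
  \label{thm:prop}
  In the resonant case, for almost every $(\varphi_1(0),I_1(0))$, an
  averaged trajectory starting at this point satisfies, as
  $t\to+\infty$,
  \[
    \varphi_1(t)-\omega_1t\to\phi(\infty)\in\mathbb{R},\qquad
    \frac{I_1(t)}{t}\to C:=-\frac{\epsilon\omega_2}{2}\,
    f_\nu'\!\left(-\lambda\left(\phi(\infty)+\frac\pi2\right)\right)>0 .
  \]
\end{proposition}

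{\scshape Remarks.} (i)\ Some initial conditions have to be excluded.
For $h(z)=z$ and $\chi(0)=-\pi/2$ the phase is constant and
$J'=-\varrho(J)<0$.\\
(ii)\ Both statements concern the averaged dynamics. We make no claim
about the asymptotics conjectured in \cite{AKS} for the full
Hamiltonian (\ref{eq:H}).

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:theorem}

Put
\[
  z=\varrho(J)e^{i\chi},\qquad W(\chi,J)=h(z),\qquad w(z)=z\,h'(z),\qquad
  \kappa(J)=\frac{\varrho'(J)}{\varrho(J)}>0 .
\]
Then $\partial_\chi W=iw$ and $\partial_JW=\kappa w$. Hamilton's
equations $\chi'=\partial_J\mathcal{Z}$,
$J'=-\partial_\chi\mathcal{Z}$ therefore read
\begin{equation}
  \label{eq:motion}
  \chi'=\kappa\Re w,\qquad J'=\Im w,
\end{equation}
and along a trajectory
\begin{equation}
  \label{eq:key}
  \frac{\dd}{\dd t}\,h(z)=iw\,\kappa\Re w+\kappa w\Im w=i\kappa\,|w|^2 .
\end{equation}

\emph{Discarding a null set.} The function $u(x)=\Re h(e^{ix})$ is
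$C^1$, with $u'(x)=-\Im w(e^{ix})$. Let
\[
  E=\{\Re h(z);\ z\in B_1,\ w(z)=0\}\,\cup\,\{u(x);\ u'(x)=0\}.
\]
The first set is countable because $w$ is holomorphic and not
identically zero. The second is null: for any $\delta>0$ it is covered
by the image under $u$ of the open set
$\{0<x<4\pi;\ |u'(x)|<\delta\}$, and summing over the component
intervals shows that this image has measure at most $4\pi\delta$.
Outside the countably many points $(\chi,J)$ where $w=0$, the map $W$
is a local diffeomorphism, since $iw$ and $\kappa w$ are linearly
independent over $\mathbb{R}$. Hence
$\mathcal{Z}^{-1}(E)=W^{-1}(E+i\mathbb{R})$ is null.

\emph{The estimate.} Take any trajectory with energy $y\notin E$, and
let $[0,T[$ be its maximal forward interval of existence. The point
$z(t)$ stays in the compact set
$\Gamma=\{z\in\overline{B_1};\ \Re h(z)=y\}$. By the definition of
$E$, the continuous function $w$ has no zero on $\Gamma$, so
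$0<c\leq|w|\leq M$ there for some constants $c$, $M$. Integrating
(\ref{eq:key}) gives
\begin{equation}
  \label{eq:integrable}
  \int_0^T\kappa(J(t))\,\dd t
  \leq\frac{2}{c^2}\,\max_{\overline{B_1}}|h|<\infty .
\end{equation}
By (\ref{eq:motion}), both $|\chi'|$ and $|(\log\varrho(J))'|$ are at
most $M\kappa$. Thus $\chi$ and $\log\varrho(J)$ have finite limits as
$t\to T$. In particular, $J$ has a limit in $]0,+\infty]$.

If this limit were finite, the trajectory would stay in a compact
subset of the phase space. Then $T=+\infty$ and
$\inf_t\kappa(J(t))>0$, contrary to (\ref{eq:integrable}). So
$J\to+\infty$, and $T=+\infty$ because $|J'|\leq M$. It follows that
$z(t)\to e^{i\chi(\infty)}\in\Gamma$, whence
\[
  J'(t)\to\Im w\big(e^{i\chi(\infty)}\big)=-u'(\chi(\infty)).
\]
This limit is nonnegative because $J$ stays positive, and it is
nonzero because $u(\chi(\infty))=y\notin E$.\qed

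\section{Proof of Proposition~\ref{thm:prop}}
\label{sec:proposition}

The reduction to Theorem~\ref{thm:main} is that of \cite{AKS}. For the
return to the old coordinates, one application of the Cauchy-Schwarz
inequality replaces the logarithmic estimates of
\cite[Lemma~4.1]{AKS}.

\emph{Reduction.} Put $\varrho=\beta^\mu$,
$\chi=\mu\psi_1-\nu\psi_2=\mu(\psi_1-\omega_1t)$ and
\[
  h(z)=-\epsilon\mu\omega_1\sum_{n=1}^\infty
  \sF[f]_{-n\nu}\,i^{n\mu}z^n .
\]
By (\ref{eq:A}), $h$ is holomorphic in $B_1$ and belongs to
$C^1(\overline{B_1})$. It is nonconstant because $f_\nu$ is. Formula
(\ref{eq:K}) becomes
$\mathcal{K}_{(1)}=\omega_1J_1+\omega_2J_2+\mathcal{Z}(\chi,J_1)/\mu$,
so $(\chi,J_1)$ obeys Hamilton's equations for $\mathcal{Z}$. Moreover,
\[
  u(x)=\Re h(e^{ix})=-\frac{\epsilon\mu\omega_1}{2}
  \left(f_\nu\!\left(-\frac{x}{\nu}-\frac{\pi\lambda}{2}\right)
    -\sF[f]_0\right).
\]
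Apply Theorem~\ref{thm:main} and set $\phi(\infty)=\chi(\infty)/\mu$.
For $(\psi_1(0),J_1(0))$ outside a null set $N$ we obtain
\begin{equation}
  \label{eq:newcoord}
  \psi_1(t)-\omega_1t\to\phi(\infty),\qquad
  \frac{J_1(t)}{t}\to-u'(\chi(\infty))=C>0 .
\end{equation}

\emph{Return to the old coordinates.} For fixed $k$, the numbers
$n+k\lambda$ in (\ref{eq:S}) are distinct nonzero multiples of
$1/\nu$. Hence
\[
  \sum_{n\neq0,\,-k\lambda}\frac{\beta(J_1)^{|n|}}{|n+k\lambda|}
  \leq\Bigg(\sum_{n\neq0}\beta(J_1)^{2|n|}\Bigg)^{\!1/2}
  \Bigg(\sum_{m\neq0}\frac{\nu^2}{m^2}\Bigg)^{\!1/2}
  \leq2\nu\sqrt{\frac{2J_1}{p_\theta}}\,.
\]
Differentiate (\ref{eq:S}) term by term and use
$\beta'(x)/\beta(x)=p_\theta/(2x(x+p_\theta))$. Uniformly in the
angles, this gives
\[
  \left|\frac{\partial S_1}{\partial\varphi_1}\right|
  \leq\mu A\sqrt{\frac{2J_1}{p_\theta}}\,,\qquad
  \left|\frac{\partial S_1}{\partial J_1}\right|
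  \leq\frac{\mu A\,p_\theta}{2J_1(J_1+p_\theta)}
  \sqrt{\frac{2J_1}{p_\theta}}\,.
\]
By (\ref{eq:transf}) and (\ref{eq:newcoord}),
$I_1-J_1=O(t^{1/2})$ and $\varphi_1-\psi_1=O(t^{-3/2})$. So the limits
(\ref{eq:newcoord}) also hold for $(\varphi_1,I_1)$.

It remains to check that $N$ corresponds to a null set of points
$(\varphi_1(0),I_1(0))$. Take $t=0$ in (\ref{eq:transf}). For fixed
$J_1$, the map $\varphi_1\mapsto\psi_1$ is the identity plus a
periodic function with exponentially decaying Fourier coefficients.
It is therefore real analytic and nonconstant, and preimages of null
sets under it are null. By Fubini's theorem, the pairs
$(\varphi_1,J_1)$ with $(\psi_1,J_1)\in N$ form a null set. The image
of this set under the smooth map
$(\varphi_1,J_1)\mapsto(\varphi_1,I_1)$ is again null.\qed

\end{document}
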